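# Fully Dynamic Point Location in Disconnected Planar Subdivisions in Polylogarithmic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We maintain an arbitrary planar subdivision under insertions and deletions of edges, so that the face containing a query point can be reported. For subdivisions that may be disconnected, the best previous update time with fast queries was roughly √n. We give a deterministic structure with O(log² n) query time and O(log² n) amortized update time. We then reduce the query time to the optimal O(log n), in the expected amortized sense, with O(log^{2+ε} n) update time. We also obtain polylogarithmic bounds in linear space.

## 1. Introduction

Let G be a plane straight-line graph, initially empty, and let n be its current number of edges. An *update* inserts or deletes an edge; edges may meet only at common endpoints. Subdividing an edge takes three updates.

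A *query* gives a point q ∉ G and asks for the name of the face containing it. The name is either "unbounded" or the lexicographically smallest directed edge on the outer boundary of the face. Thus two points lie in the same face exactly when they receive the same answer.

### Previous results

If G is connected, the problem reduces to finding the edge directly above q. Work by Cheng and Janardan [6], Baumgarten, Jung and Mehlhorn [3], Arge, Brodal and Georgiadis [1], and Chan and Nekrich [5] culminated in Nekrich's structure [8]. It has O(log n) query and update time and linear space.

If G is disconnected, the edge above q may belong to a hole, and it no longer identifies the face. Handling this case was posed as an open problem in [6], [5] and [12]; see [10] for the history. Oh and Ahn [10] gave the first sublinear solution, with update time roughly √n. Polylogarithmic bounds were known for deletions only [10] and for insertions only (Oh [9]). To our knowledge, none were known for the fully dynamic problem.

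### New results

**Theorem 1.** Fully dynamic point location in arbitrary planar subdivisions can be solved deterministically with O(log² n) worst-case query time, O(log² n) amortized update time and O(n log n) space.

**Theorem 2.** For every fixed ε > 0, it can be solved by a Las Vegas structure with O(log n) expected amortized query time, O(log^{2+ε} n) expected amortized update time and O(n log^{1+ε} n) expected space. Alternatively, these three bounds can be O(log n log log n), O(log² n) and O(n log n).

**Theorem 3.** It can be solved deterministically in O(n) space with O(log³ n) amortized time per operation.

The table compares the bounds for disconnected subdivisions. All update times are amortized.

| | Query | Update | Space |
|---|---|---|---|
| Oh [9], insertions only | log² n | log n log log n | n log n |
| Oh and Ahn [10] | log n (log log n)² | √n log n (log log n)^{3/2} | n |
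| Theorem 1 | log² n | log² n | n log n |
| Theorem 2 (expected) | log n, amortized | log^{2+ε} n | n log^{1+ε} n |
| Theorem 3 | log³ n, amortized | log³ n | n |

We access coordinates only through comparisons and orientation tests. In this model the query time of Theorem 2 is optimal, even with randomization and amortization: identifying a random one of Ω(n) faces takes Ω(log n) expected tests.

### The approach

One insertion can divide the holes of a face between two new faces in a complicated way. We therefore never record which face a hole belongs to.

Instead we use a hierarchy of vertical slabs. In each slab we ignore edges that cross it completely, and maintain the connectivity of what remains. An update then causes O(1) changes in each of O(log n) slabs. At query time, only two ignored edges per slab matter: those directly above and below q.

For Theorem 2 we make the costs in successive slabs telescope. We use splay trees, but stop splaying as soon as a subtree reaches beyond one of these two edges.

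## 2. Preliminaries

**Conventions.** By the usual symbolic shear, distinct input points have distinct abscissae. Everything lies inside a large symbolic box. Its top and bottom sides, ⊤ and ⊥, serve as two sentinel edges. A *slab* is the closed part of the box between two vertical lines, its *walls*. Walls never contain vertices of G or query points.

**Walks.** Each edge has an *upper* and a *lower side*, each directed so that the adjacent face is on its left. The sides form closed *boundary walks*. A bounded face has exactly one *outer* walk. Every other walk is a *hole*: it is the walk around the unbounded face of some connected component.

Order the sides crossing a vertical line by height, with the upper side of an edge above its lower side. We use the following test.

> **(T)** Suppose a vertical line through no vertex crosses a walk. The walk is a hole if and only if its highest side on that line is an upper side.

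Indeed, the upper side of the highest crossing of a component faces the unbounded face of that component. An outer walk encloses its face, so that face cannot lie just above the walk's highest crossing.

**Cycle lists.** We store a permutation by keeping each cycle, cut at an arbitrary place, in a balanced tree supporting split and concatenate. Changing O(1) values of the permutation, or adding or removing O(1) elements, takes O(1) splits and concatenations, hence O(log n) time. Subtrees may store O(1) minima and maxima.

We keep the edges around each vertex in a search tree, and the boundary walks of G in cycle lists. An update changes the successors of O(1) sides. Each subtree stores its extreme abscissae and its smallest directed edge. In O(log n) time we can therefore:

- name a face, given a side of its outer walk;
- follow a walk, forwards or backwards, until it first leaves a given range of abscissae, or detect that it never does.

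## 3. Rooms

Let σ be a slab. Let S be a set of edges that contains ⊤, ⊥ and every edge with an endpoint in σ. A *room* of (σ,S) is a connected component of σ minus the edges of S.

An edge outside S that meets σ is *long*. It runs from wall to wall and touches no other edge inside σ.

For q ∈ σ∖G, the *roof* is the lowest long edge above q, or ⊤ if there is none. The *floor* is defined symmetrically. Let τ be the part of σ strictly between them.

**Lemma 4.** Let R be the room containing q, and let K be the component containing q of σ minus all edges.

(a) K = R ∩ τ.

(b) If R has a point above the roof, then K contains a thin strip along the whole lower side of the roof in σ. The symmetric statement holds for the floor.

(c) If K meets no wall, it is a bounded face of G.

*Proof.* Clearly K ⊆ R ∩ τ. Take a path in R from q to a point p. For small η > 0, clamp it vertically: move each point higher than η below the roof down to that height, and treat the floor symmetrically.

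The unmoved points lie in R ∩ τ, which meets no edge. The moved points lie in thin strips along the roof and floor, which also meet no edge. So the clamped path lies in K.

If p ∈ τ and η is small, both endpoints stay fixed, proving (a). If p is above the roof, the clamped path ends in the strip, proving (b). In (c), K cannot be adjacent to ⊤ or ⊥, since the strips along them reach the walls. So its boundary lies in G. ∎

### Representing rooms by a permutation

Distinguish two or three vertical *lines*: the walls, and possibly a *midline* between them that contains no vertex.

A *port* is a crossing of a line with a side of an edge of S. For ⊤ and ⊥ we use only the inner sides. We regard a port as a point of the line just above or just below its edge, so it belongs to a room. The edges of S cut each line into *gaps*, each with a port at either end.

Let H be the plane graph formed by the boundary of σ and the edges of S clipped to σ. The midline is not part of H. Apart from points on the walls, the rooms are the bounded faces of H. For a port p, let β(p) be the next port along its boundary walk in H.

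Consider a cycle of β that has midline ports, and whose highest midline port t is on an upper side. Let t′ be the port at the top of the gap above t. We call (t,t′) the *link* of this cycle. Distinct links use distinct gaps. Define a permutation π by

π(t) = β(t′) and π(t′) = β(t) for every link (t,t′),

and π = β elsewhere. Without a midline, π = β.

**Lemma 5.** Two ports are in the same cycle of π if and only if they are in the same room. The highest midline port of a room, if there is one, lies on its outer walk.

*Proof.* The boundary of σ is connected, so a hole of a room has no wall port. By (T), the cycles of β that have a link are exactly the holes that have ports.

A link leads to a walk of the same room whose highest midline port is strictly higher. So within a room the links form a tree on the cycles of β, rooted at the outer walk. Exchanging the successors of two elements in different cycles merges those cycles. Hence each tree becomes one cycle of π. The highest midline port of the room must belong to the root. ∎

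**Lemma 6.** Store the ports on each line in sorted order, together with cycle lists for β and the links. This takes O(log n) time per port to build.

When an edge e is added to or removed from both G and S, the permutations β and π change at O(1) ports, and the changes can be computed in O(log n) time. We also obtain a set P of O(1) ports with this property: every walk of H that has a port, but none in P, is the same before and after the update.

*Proof.* From any position on a walk of H, we can find the next or previous port in O(log n) time. Along a wall it is a neighbour in the sorted list, and along ⊤ or ⊥ it is immediate. Otherwise the walk agrees with a walk of G until it reaches a line, because S contains all edges at the vertices in σ. So the search of Section 2 applies. This gives the construction bound.

For an update, consider the state in which e is present. Let P consist of the ports of e and, for each side of e, the last port preceding that side, if any. If p ∉ P, the stretch of walk from p to β(p) involves neither side of e. So it is the same when e is absent. This proves the claims about P and β.

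A link can change only if its cycle contains a port of P, or if its gap is split or merged by the update. There are O(1) such cycles. We recompute their links by storing the highest midline port in every subtree of the cycle lists. ∎

Updates to edges outside S change nothing in (σ,S).

## 4. The hierarchy of slabs

We use a weight-balanced hierarchy in the spirit of [2], arranged to tolerate vertices of high degree.

**Phases.** A phase that starts with n₀ edges inserts them into an empty structure and then lasts for ⌊n₀/2⌋+1 updates. Put N = 3n₀+4, so that N = Θ(n+1) throughout the phase. Fix an integer B with 2 ≤ B ≤ log₂ N. Let h be the least integer with B^h > N, so h = O(log N / log B).

**Ranks.** The *weight* of an abscissa is the number of insertions so far in the phase that had an endpoint there. Weights never decrease, and they sum to at most N.

Each abscissa has a *rank*, initially −1. For 0 ≤ i ≤ h, a *level-i interval* is a component of the box's x-range after removing the abscissae of rank at least i. We maintain this invariant:

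> Every level-i interval has weight less than B^i.

Before inserting an edge, we raise the weights of its two endpoints, one at a time. While the invariant fails, take the largest failing level i. In the failing interval, choose a weighted median of positive weight and *promote* it to rank i. Both resulting level-i intervals have weight at most B^i/2.

**Slabs.** Let δ be infinitesimal. An interval (a,b) has the slab over [a+δ, b−δ]. An abscissa a of nonnegative rank has the slab over [a−δ, a+δ]. We shift query points right by 2δ, so they always lie in slabs of level-0 intervals.

The *children* of a level-i interval, for i ≥ 1, are the level-(i−1) intervals and the rank-(i−1) abscissae inside it. Their slabs tile its slab.

**Lemma 7.** Every interval has at most 10B children. A phase has O(N/B^i) promotions to rank i.

*Proof.* Suppose a < b have both been promoted to rank i. The later one was the median of an interval of weight B^i that did not contain the other. So [a,b] has weight at least B^i/2.

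Hence a range of weight W contains at most 1+4W/B^i such abscissae. An interval therefore has at most 2(1+4B)+1 ≤ 10B children. The second claim follows because a promotion to rank i requires B^i ≤ N. ∎

**Nodes.** For each interval U with children, build a balanced binary tree on the children. Its internal nodes are the *nodes of U*; there are none if U has only one child. Together these trees form one binary tree of height O(h log B) = O(log N). The hierarchy has size O(N).

Each node u has a slab σ_u, which a midline divides into two *halves*, the slabs of its two children.

Let σ_U be the slab of an interval U. Let S_U consist of ⊤, ⊥ and the edges with an endpoint in U. For every node u of U, put S_u = S_U. An edge of G belongs to S_u for O(Bh) nodes u.

For an interval V with parent U, let L_V be the list of edges of S_U∖S_V that meet σ_V, sorted by height. An edge occurs in O(Bh) such lists.

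The long edges at a node of U are exactly the edges spanning σ_U. These are the edges in the lists L_V, where V is U or a non-root ancestor of U.

## 5. Proof of Theorem 1

### The structure

The *rooms of a node u* are the rooms of (σ_u,S_u). A *cell* of u is a room of (σ′,S_u) that has a port, where σ′ is a half of σ_u. Every room of u that has a port is a union of cells.

At each node we keep three copies of the structure of Lemma 6: one for each half, without a midline, and one for σ_u with its midline. In a half, the cycles of β correspond to the cells. Their cycle lists also provide each cell's *extreme ports*, meaning its highest and lowest port on each wall of the half.

Each cell has a *token*. The token records the extreme ports of the cell, and those ports point to the token.

For σ_u, we store each cycle of π in a tree, called a *room tree*. We insert each token directly after one port of its cell, and it moves with that port. By Lemma 5, a room tree contains exactly the ports and tokens of one room.

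Each subtree of a room tree stores, for each of the three lines, the highest and lowest port recorded in its tokens. At the root these are the extreme ports of the whole room.

Finally, we keep two kinds of pointers:

- Each wall port of a node points to the same port in the parent node.
- Each entry of L_V points to its ports in the node that has σ_V as a half.

The total space is O(NBh).

### Queries

Find the intervals U₀ ⊆ U₁ ⊆ … ⊆ U_h containing q. Compute their roofs from the top down. The roof for U_h is ⊤. The roof for U_i is the lower of the roof for U_{i+1} and the first edge above q in L_{U_i}. Floors are symmetric.

The query then ascends the binary tree. At every visited node it holds **the token of the cell containing q**.

To *jump to a roof* s ∈ L_V, go to the node that has σ_V as a half. Take the token pointed to by the port of the lower side of s on the left wall of σ_V. Jumping to a floor is symmetric.

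If the roof for U₀ is ⊤, answer "unbounded". Otherwise jump to it. At a node u, let R be the room containing q. Climb from the token to the root of its room tree, and apply the first rule that fits.

1. If R has a midline port above the roof or below the floor, jump to that roof or floor. If both occur, either choice is allowed.
2. If R has no wall port, report the face whose outer walk contains the highest midline port of R.
3. If u is the root, answer "unbounded".
4. Otherwise take the highest port of R on a wall. Move to the parent of u, and take the token to which this port points in the half σ_u.

Let K_u be the component containing q of σ_u minus all edges. Let τ be the region between the roof and floor at u. Call a cell of R, and its token, *safe* if all midline ports of the cell lie in τ.

**Lemma 8.** Every safe cell is contained in K_u.

*Proof.* Let c be safe. If c has no midline port, it is the whole room R and contains q. So in every case c has a point in τ.

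Suppose c also has a point outside τ. Then c meets the roof or the floor, say s, and s is a long edge. The part of s in this half avoids S_u, so it lies in c. The midline gap crossed by s therefore lies in c. That gap has a port outside τ, a contradiction.

Hence c ⊆ R ∩ τ, which is K_u by Lemma 4(a). ∎

**Correctness.** In rule 1, suppose we jump to the roof s ∈ L_V. By Lemma 4(b), q is connected to the lower side of s within σ_u ⊆ σ_V, avoiding all edges. For the initial jump this holds because s is directly above q.

So at the new node, the cell containing q includes the strip below s across σ_V. That node's edge set contains s, which separates σ_V. The port we use is therefore the highest port of the cell on the left wall, and it points to the correct token. Floors are symmetric.

If rule 1 does not apply, all cells of R are safe, and R = K_u by Lemma 8. Rule 2 is then correct by Lemmas 4(c) and 5. In rule 3, K_u reaches the boundary of the box. In rule 4, R meets no edge at all, so it remains a room of σ_u when S_u is enlarged to the parent's edge set. Thus R is the parent's cell containing q.

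**Query time.** Every move goes to a proper ancestor. A query thus makes O(h) list searches and O(log N) climbs, taking O(log² N) time in the worst case.

### Updates

To insert or delete e, update the walks of G and the O(Bh) lists L_V concerned. For a deletion, compute the sets P of Lemma 6 first, while e is still present.

At each of the O(Bh) nodes u where e belongs to S_u and meets σ_u, do the following:

1. In each half, remove the tokens of the cells that have a port in P.
2. Apply Lemma 6 to the three structures, and change the room trees accordingly.
3. In each half, insert new tokens for the cells that now have a port in P.

By Lemma 6 we have the following property, which we use again in Section 6.

> **(U)** A cell whose token is not replaced keeps the same outer walk.

In particular, its extreme ports remain correct. Setting the pointers of the new ports completes the update, in O(Bh log N) total time.

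Now consider a promotion to rank i. It changes the children of one level-(i+1) interval, and splits at most one interval at each lower level. We rebuild the nodes of these intervals, the lists of their children, and the pointers into and out of the rebuilt nodes. No other node or list changes.

An interval of level j has O(B) nodes and child lists, each of size O(B^j). So the promotion costs O(B^{i+2} log N). By Lemma 7, all promotions in a phase cost O(NB²h log N). The amortized update time is therefore

O(B²h log N).  (1)

Taking B = 2 proves Theorem 1. ∎

## 6. Proof of Theorem 2

Two parts of the query take O(log² N) time: finding the roofs and floors, and climbing the room trees.

### 6.1 Finding all roofs and floors

This part adapts known techniques: downward fractional cascading in a segment tree [3], with large fan-out and random sampling [1,5]. We use two published structures of linear size for a list of at most N entries.

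- Finger search trees [4] support updates in O(log N) time. They support a search at distance d from a given entry in O(log(d+2)) time.
- The union-split-find structure of [7] supports insertion, deletion, marking, unmarking, and finding the next marked entry, in O(log log N) amortized time each.

Let the root interval have the list A = {⊥,⊤}. For an interval V with parent U, let A_V consist of L_V together with *copies* of entries of A_U. The sentinels are always copied. Every other entry is copied to each child interval independently with probability p = 1/(20B).

All edges of A_V span σ_V, so they are ordered by height. Store A_V in both structures above, with the copies marked. Keep pointers between each copy and its original.

**Search.** Locate q in A_{U₀} by binary search. Given its position in A_{U_i}, find the first copy above q, move to its original in A_{U_{i+1}}, and finger-search for q.

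Conditioned on A_{U_{i+1}}, the search distance is dominated by a geometric variable of mean 1/p. The expected total time is therefore

O(log N + h(log log N + log B)).  (2)

Every copy in A_{U_i} spans the slab of U_{i+1}. So we may use A_{U_i} in place of L_{U_i} when computing roofs and floors. Breaking ties in favour of the parent's roof or floor ensures that each non-sentinel result is an entry of some L_V, as a jump requires.

**Updates.** When an entry is inserted, we generate its copies recursively. When it is deleted, we delete them. An entry has at most 10Bp = 1/2 direct copies in expectation, and so O(1) descendants in expectation. Each costs O(B + log N) = O(log N) time.

If V is a child of a level-j interval, the expected size of A_V is at most

2 + Σ_{t≥0} p^t B^{j+t} = O(B^j).

So a promotion can regenerate the lists it affects, including all descendants of their entries, within its previous time bound in expectation. Bound (1) and the space bound O(NBh) continue to hold in expectation.

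Answers do not depend on the random choices. These bounds therefore hold even if later operations depend on earlier answers.

### 6.2 Interrupted splaying

Implement the room trees as splay trees [11]. We use the following facts from that paper. Give the items positive weights, let W(x) be the total weight in the subtree of x, and use the potential Φ = Σ_x log₂ W(x).

- A double splay step at x has amortized cost at most 3 log₂(W′(x)/W(x)), where W′ is the value after the step. A final single rotation costs at most one more.
- If all weights are at least 1 and their sum is N^{O(1)}, then split, concatenate, insert and delete take O(log N) amortized time.

The highest and lowest midline ports stored in a subtree tell us in O(1) time whether it contains an unsafe token. We replace the climb from the token x by the following procedure.

> While x is not the root, let z be its grandparent, or its parent if it has no grandparent. If the subtree of z contains an unsafe token, stop and apply rule 1 using the offending port. Otherwise perform one splay step at x.
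>
> If x becomes the root, apply rules 1–4 as before.

Correctness is unaffected.

**Lemma 9.** The work in room trees takes O(log N) amortized time per query, and updates still satisfy (1).

*Proof.* Fix the sequence of operations. Divide each phase into *epochs* of N² queries each, the last possibly shorter. For a set X, let μ(X) count the query points of the current epoch that lie in X, with multiplicity. This measure is used only in the analysis.

Let fill(X) be X together with all points enclosed by simple closed curves in X. Then X ⊆ Y implies fill(X) ⊆ fill(Y).

For a cell c, let H₀ be the component of its half's graph H that contains the boundary of the half. Apart from points on the walls, fill(c) is the face of H₀ bounded by the outer walk of c. So fill(c) depends only on that walk. Also, the fills of distinct cells of one node share no query point.

**Weights.** Let M = O(N) bound the number of ports and tokens at any node. Give each port weight 1. Give the token of a cell c weight

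1 + M·μ(fill(c)).

Every room tree has weight O(N³). Let Φ be the sum of the potentials of all room trees, so Φ ≥ 0.

**Queries.** For each node or leaf v on the search path of q, put m_v = μ(fill(K_v)). The sets K_v grow towards the root and contain q. Hence m_v is nondecreasing along the path, and 1 ≤ m_v ≤ N².

Suppose the query visits u, and v is the child of u containing q. The cell containing q includes K_v. So its token x initially has W(x) ≥ M·m_v.

After any splay step, the subtree of x holds exactly the items previously in the subtree of z. All its tokens are therefore safe. By Lemma 8 their cells lie in K_u, so

W(x) ≤ M + M·m_u ≤ 2M·m_u.

The amortized cost at u is thus O(1 + log(m_u/m_v)). These terms are nonnegative, so we may sum over the entire search path, including the nodes skipped by jumps. The sum telescopes to O(log N).

**Updates.** By (U), an update changes the weight of no item that remains in a room tree. It performs O(1) tree operations per affected node, each of amortized cost O(log N). During a promotion, discarding a tree does not increase Φ, and building one adds O(log N) per item. Both costs are within (1).

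**Epochs.** Changing μ increases Φ by at most O(NBh log N) = O(N²). We charge this to the N² queries of the epoch just completed. ∎

Combine Lemma 9 with (1) and (2). We may assume ε ≤ 1. Taking B = max(2, ⌊(log₂ N)^{ε/2}⌋) gives h = O(log N / log log N) and the first set of bounds in Theorem 2. Taking B = 2 gives the second. ∎

## 7. Proof of Theorem 3

Use the hierarchy with B = 2, but store no ports, cells or lists L_V. Instead we place links directly on the walks of G, and create them only when a query needs them.

### Homes and searches

The *home* of an edge or a walk is the lowest node whose slab contains it. It crosses that node's midline. Let E_u be the list of edges with home u, sorted by height on the midline. These lists have total size n.

We can find the edge directly above a point p, or its roof or floor at a given node, in O(log² N) time as follows. The candidate edges have their homes on one path to the root. Within each list E_w on this path, the candidates are the edges that extend from the midline beyond a given abscissa.

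We search each list in O(log N) time by the priority search of [6]. Store E_w at the leaves of a balanced tree, and let each subtree record its edges reaching farthest left and farthest right. Descend level by level, discarding subtrees whose recorded edge does not reach far enough. Of the rest, keep only the two whose recorded edges are nearest above and below p. The answer always lies in one of these two.

### Links

The *top* of a walk is its highest side on the midline of its home. By (T), the top tells us whether the walk is a hole.

Let Z be a hole with home u and top t. It *may* have a link (t,t′), where t′ is the lower side of the next edge above t in E_u. We require that no edge of S_u crosses the midline between t and t′. The walk containing t′ is then the *parent* of Z.

The home of the parent is either a proper ancestor of u, or is u itself, in which case the parent has a higher top. So the links form a forest.

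Let β now be the successor permutation on the sides of G. Define π from β and the existing links as in Section 3, and store both in cycle lists. The cycles of π correspond to the trees of the forest.

Order nodes by level, then by decreasing depth within their interval's binary tree, then by midline. Ancestors are then larger than descendants. Order sides by home and then by height. Subtrees of the cycle lists store their largest side and their extreme abscissae. This gives the top of any walk, and the top of the root of any link tree, in O(log N) time.

**Lemma 10.** Let Z be a hole with home u. In O(log N) time we can find a side d′ that bounds the same room of u as Z, and such that either

(i) the edge of d′ has exactly one endpoint in σ_u, or

(ii) d′ is the top of a walk that has home u and no link of its own.

*Proof.* Starting at the top of Z, search its π-cycle for the first side not contained in σ_u.

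The cycle moves to the parent of Z, follows that walk to its top, moves to the next parent, and so on. At the upper end of any other link, it tours the subtree hanging there and returns. If that upper end is an edge contained in σ_u, every walk in the subtree has its home at or below u. Such a detour stays inside σ_u.

Suppose some ancestor of Z has its home above u, and let Z′ be the first one. Then the search stops at the first side of Z′ after the link that leaves σ_u. The walks and links leading from Z to this side stay in σ_u and cross no edge of S_u. This gives (i).

Otherwise the whole link tree lies in σ_u, and the search finds nothing. The root of the tree has home u and is joined to Z in the same way. Its top gives (ii). ∎

### Queries

Let F be the face containing q. Shoot a ray upward from q to obtain a side d bounding F. Whenever a ray reaches ⊤, answer "unbounded". Repeat the following steps.

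1. If the walk Z of d is outer, report its face. Otherwise let u be its home, and let p ∈ F be a point just above its top.
2. Find d′ by Lemma 10, and find the roof and floor of p at u. If d′ lies above the roof, start the next iteration with the lower side of the roof. If it lies below the floor, use the upper side of the floor. That side bounds F by Lemma 4(b).
3. Otherwise d′ bounds F by Lemma 4(a). In case (i), start the next iteration with d′.
4. In case (ii), report the face if the walk of d′ is outer. If it is a hole, shoot a ray upward along the midline from d′. Create the link if the edge hit belongs to E_u. Start the next iteration with the side hit.

An iteration takes O(log² N) time, and the home never moves down. Unless an iteration answers the query or creates a link, its new edge meets σ_u without being contained in it. The home then moves to a proper ancestor. A query therefore costs O(log³ N), plus O(log² N) for each link it creates.

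### Updates

When e is inserted or deleted, remove:

- the links of the O(1) walks that change;
- any link that ends on e;
- at each of the O(log N) nodes u with e ∈ S_u, the link that e crosses, if any. It is found by binary search in E_u.

All remaining links still satisfy the requirement. Then update the lists. This takes O(log² N) time.

A promotion to rank i replaces the homes of O(2^i) edges. We remove the links at the replaced nodes, and assign each of these edges its new home and position in the order, in O(log N) time per edge. Other homes and links are unaffected. By Lemma 7, the promotions of a phase take O(N log² N) time and remove O(N log N) links.

A phase therefore removes O(N log N) links in total, and O(N) links exist at its end. So its queries create O(N log N) links, at total cost O(N log³ N), which we charge to the updates. The space is O(N). ∎

## 8. What remains open

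Our update bounds are not known to be optimal, and in the insertion-only case Oh's structure [9] still has faster updates. Two questions remain. Can O(log n) query time be achieved in the worst case with polylogarithmic updates? Can updates and queries both take O(log n) time, as they do for connected subdivisions [8]?

## References

1. L. Arge, G. S. Brodal, L. Georgiadis. Improved dynamic planar point location. *FOCS* 2006, 305–314.
2. L. Arge, J. S. Vitter. Optimal external memory interval management. *SIAM J. Comput.* 32 (2003), 1488–1508.
3. H. Baumgarten, H. Jung, K. Mehlhorn. Dynamic point location in general subdivisions. *J. Algorithms* 17 (1994), 342–380.
4. M. R. Brown, R. E. Tarjan. Design and analysis of a data structure for representing sorted lists. *SIAM J. Comput.* 9 (1980).
5. T. M. Chan, Y. Nekrich. Towards an optimal method for dynamic planar point location. *FOCS* 2015.
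6. S. W. Cheng, R. Janardan. New results on dynamic planar point location. *SIAM J. Comput.* 21 (1992).
7. K. Mehlhorn, S. Näher. Dynamic fractional cascading. *Algorithmica* 5 (1990).
8. Y. Nekrich. Dynamic planar point location in optimal time. *STOC* 2021.
9. E. Oh. Point location in incremental planar subdivisions. *ISAAC* 2018; arXiv:1809.10495.
10. E. Oh, H.-K. Ahn. Point location in dynamic planar subdivisions. *SoCG* 2018; arXiv:1803.04325.
11. D. D. Sleator, R. E. Tarjan. Self-adjusting binary search trees. *J. ACM* 32 (1985).
12. J. Snoeyink. Point location. In *Handbook of Discrete and Computational Geometry*, 3rd ed., CRC Press, 2017.
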